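# Semantic Acyclicity and Semantic Width of Conjunctive Queries under Keys and Functional Dependencies

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that it is undecidable whether a conjunctive query is equivalent to an acyclic one over the databases that satisfy a set of keys. This settles a problem left open by Barceló, Gottlob, and Pieris in 2016. The result holds for a fixed schema of arity three in which every key is a single attribute. With keys of two attributes, equivalence to a query of treewidth at most $k$, or of generalized hypertree width at most $k$, is undecidable for every $k\ge2$. In contrast, for $k\ge 2$ and unary functional dependencies both problems are NP-complete, whatever the arity. The previous bound for treewidth was double exponential time for bounded arity. Finally, under arbitrary functional dependencies one can compute an equivalent query whose generalized hypertree width exceeds the uncomputable optimum by at most one.

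## 1 Introduction

A conjunctive query (CQ) is *semantically acyclic* under a set $\Sigma$ of constraints if it is equivalent to an acyclic CQ over the databases satisfying $\Sigma$. More generally, let $\mathrm{tw}_\Sigma(q)$ and $\mathrm{ghw}_\Sigma(q)$ be the least treewidth and the least generalized hypertree width of a CQ equivalent to $q$ under $\Sigma$. Semantic acyclicity means $\mathrm{ghw}_\Sigma(q)=1$. These parameters matter for query optimization because CQs of bounded width can be evaluated in polynomial time.

Semantic acyclicity is decidable for guarded, sticky, and non-recursive tuple-generating dependencies. It is undecidable for full ones and for arbitrary equality-generating dependencies [3, 4]. The case of keys and functional dependencies (FDs) was left open in [3]. Decidability has since been obtained for keys on relations of arity at most two [4] and, for treewidth, for unary FDs [9].

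We address three questions. (1) Is semantic acyclicity decidable under keys? (2) What happens for larger widths? (3) How close to the optimal width can an algorithm get? The answer to the first is negative even for the simplest keys.

**Theorem 1.** *There are a schema of arity three and a set $\Sigma$ of primary keys, each consisting of one attribute, such that semantic acyclicity under $\Sigma$ is RE-complete, and hence undecidable.*

Consequently, no computable function of $q$ bounds the size of a smallest acyclic reformulation of $q$. For larger widths, keys of two attributes suffice.

**Theorem 2.** *There are a schema of arity three and a set $\Sigma$ of primary keys, each with at most two attributes, such that for every $k\ge2$ the problems "$\mathrm{tw}_\Sigma(q)\le k$" and "$\mathrm{ghw}_\Sigma(q)\le k$" are RE-complete.*

One might expect Theorem 2 to hold for single-attribute keys as well. It does not, since those problems are no harder than in the absence of constraints.

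**Theorem 3.** *Fix $k\ge2$ and $\mathrm w\in\{\mathrm{tw},\mathrm{ghw}\}$. Given a CQ $q$ and unary FDs $\Sigma$ over any schema, deciding $\mathrm w_\Sigma(q)\le k$ is NP-complete. In the positive case, some equivalent CQ of width at most $k$ has polynomial size.*

Together with the easy case of treewidth one (Remark 1), this gives the following classification.

| Width | Constraints | $k=1$ | fixed $k\ge2$ |
|---|---|---|---|
| ghw | FDs, arity at most two | in NP | NP-complete |
| ghw | unary FDs | undecidable | NP-complete |
| ghw | keys or FDs | undecidable | undecidable |
| tw | unary FDs | in NP | NP-complete |
| tw | keys or FDs | in NP | undecidable |

The method behind Theorem 3 also answers the third question.

**Theorem 4.** *Given a CQ $q$ and arbitrary FDs $\Sigma$, one can compute in exponential time a CQ $p$ equivalent to $q$ under $\Sigma$ with $\mathrm{ghw}(p)\le\mathrm{ghw}_\Sigma(q)+1$. No algorithm achieves additive error zero.*

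Our starting point is the method of Fortin, Konev, and Wolter [10] for finding explicit definitions in extensions of the description logic $\mathcal{EL}$. They unfold a canonical model into the strongest tree-shaped candidate and ask whether it entails the target. If it does, derivation trees yield a finite definition. In their setting, a structure and its unfolding have the same relevant consequences, which makes the test effective. Under keys this fails, and in our reductions the failure is measured by a fundamental group. For the upper bounds we replace the exact consequences of an unfolding by a simple model of it, and use derivation trees to turn that model back into a query.

## 2 Related Work

Without constraints, semantic treewidth is the treewidth of the core, and testing a fixed bound is NP-complete [6]. Barceló, Gottlob, and Pieris [3] initiated the study under constraints. They proved NP-completeness of semantic acyclicity for keys on unary and binary relations, and observed that in higher arity the chase can turn an acyclic query into a grid. With Figueira, they obtained an elementary bound for each $\mathrm{ghw}\le k$ in arity two, and undecidability for general equality-generating dependencies [4]. Theorem 3 improves the former result and Theorem 1 the latter.

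Figueira [9] decides bounded semantic treewidth under unary FDs, for bounded arity, in double exponential time. That theorem should not be read as deciding semantic acyclicity under unary FDs, since acyclicity and treewidth one differ in arity three.

Adler [1] introduced tree decompositions whose bags are generated from small sets by FDs. The decompositions in Section 6 are a variant of hers, with conditions on atoms and on adjacent bags that tie them to query equivalence. The FD-extensions of [5, 7] serve a different purpose: they change the schema and the database to speed up evaluation.

Testing candidates drawn from a canonical model also underlies the chase and backchase method [8]. On the queries of Section 4, the chase performs the folding familiar from coset enumeration and from Stallings [15]. Undecidable problems about fundamental groups have been used in a similar spirit in distributed computing [12].

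## 3 Preliminaries

An *instance* $I$ is a possibly infinite set of atoms $R(\bar a)$. We write $\mathrm{dom}(I)$ for its set of elements, $I|X$ for the set of its atoms whose elements all lie in $X$, and $I\to J$ if there is a homomorphism from $I$ to $J$. A *CQ* is a finite nonempty instance $q$, and it holds in $I$ if $q\to I$. Answer variables are treated in Remark 2. A *retract* of $q$ is a subinstance $q'$ with $q\to q'$. A CQ is a *core* if all its endomorphisms are automorphisms. Every CQ has a retract that is a core.

An *FD* has the form $R:X\to j$, where $X$ is a nonempty set of positions of $R$ and $j\notin X$. It requires that $R$-atoms agreeing on $X$ agree on $j$. It is *unary* if $|X|=1$. The *key* $X$ of $R$ stands for all FDs $R:X\to j$. A set of *primary keys* has at most one key per relation.

A *model* is an instance that satisfies the set $\Sigma$ of FDs under consideration. We write $p\equiv_\Sigma q$ if $p$ and $q$ hold in the same models. The *chase* of $q$ repeatedly identifies two elements that violate an FD. It yields, in polynomial time, a model equivalent to $q$. Hence $\equiv_\Sigma$ is decidable and is unchanged if only finite models are admitted. If $q$ is itself a model, then

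$$p\equiv_\Sigma q\quad\text{iff}\quad p\to q\text{, and }q\to I\text{ for every model }I\text{ with }p\to I.\tag{$\dagger$}$$

A set $Y$ is *closed* in $I$ if, for every FD $R:X\to j$ and every $R(\bar a)\in I$ with $a_i\in Y$ for all $i\in X$, also $a_j\in Y$. We write $\mathrm{cl}(S)$ for the least superset of $S$ that is closed in the query $q$ at hand.

A *tree decomposition* $(T,B)$ of $q$ assigns a *bag* $B_t$ to each node of a finite tree $T$. Every atom must lie in a bag, and the nodes whose bags contain a given element must be connected. We have $\mathrm{tw}(q)\le k$ if the bags can be chosen with at most $k+1$ elements, and $\mathrm{ghw}(q)\le k$ if they can be chosen so that each is covered by at most $k$ atoms. A CQ is *acyclic* if $\mathrm{ghw}(q)=1$. The problems in Theorems 1 and 2 are in RE, as one can enumerate candidates.

**Remark 1.** A chase step identifies two elements that are each equal or adjacent, in the Gaifman graph, to a common element. If this graph is a forest, it remains one. So $\mathrm{tw}_\Sigma(q)\le1$ iff some retract of the chase of $q$ has treewidth at most one, which is an NP condition. In arity two this also covers acyclicity, as in [3].

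**Lemma 1.** *Let the CQ $q$ be a model, and let $q^u$ be the union of CQs $p_1\subseteq p_2\subseteq\cdots$. Suppose that $q^u\to q$, and that $q\to I$ for every model $I$ with $q^u\to I$. Then $p_m\equiv_\Sigma q$ for some $m$.*

*Proof.* Read the elements of $q^u$ as constants. Then $q^u\cup\Sigma$ entails $q$. Apply first-order compactness and $(\dagger)$. ∎

We need a few facts from topology [11]. A *complex* $K$ is a connected simplicial complex of dimension one or two. Its *faces* are its vertices, edges, and triangles, regarded as sets of vertices. Its universal cover $\pi:\tilde K\to K$ is a connected complex with the following properties.

- For faces $\sigma\subseteq\tau$ of $K$, each lift of $\tau$ contains exactly one lift of $\sigma$, and each lift of $\sigma$ lies in exactly one lift of $\tau$.
- $\pi$ is bijective iff $K$ is simply connected.

A *section* of a covering $\pi$ of connected graphs is a graph homomorphism $g$ with $\pi g=\mathrm{id}$. Its image is closed under taking neighbours, so a covering that has a section is bijective.

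For a walk $w$, we write $wy$ and $w\delta$ for its extensions by a vertex $y$ and by a walk $\delta$.

**Lemma 2.** *Let $G$ be a connected graph with a vertex $v_0$. Let $\mathcal C$ be a set of pairs $(\delta,\delta')$ of walks with a common start and a common end. Assume that attaching a disc between $\delta$ and $\delta'$ for each pair gives a simply connected space. Let $f$ be a function on the walks from $v_0$ such that, whenever $w,w'$ end in $x$ and $y$ is a neighbour of $x$:*

*(a) $f(w)=f(w')$ implies $f(wy)=f(w'y)$;*

*(b) $f(wyx)=f(w)$;*

*(c) $f(w\delta)=f(w\delta')$ for all $(\delta,\delta')\in\mathcal C$ starting in $x$.*

*Then $f(w)$ depends only on the last vertex of $w$.*

*Proof.* By the standard presentation of the fundamental group [11, Proposition 1.26], two walks with the same ends are connected by moves that insert or delete a backtrack, or exchange some $\delta$ and $\delta'$. By (b) and (c), a move at the end of a walk preserves $f$. By (a), so does a move anywhere else. ∎

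The following consequence of the Adian–Rabin theorem is proved in the appendix. The degree bound is what allows a fixed schema.

**Lemma 3.** *It is RE-hard to decide whether a finite complex in which every vertex has at most 12 neighbours is simply connected.*

In Sections 4 and 5, $K$ is such a complex and $v_0$ is one of its vertices.

## 4 Semantic Acyclicity under Unary Keys

The schema for Theorem 1 has binary relations $\mathsf E_1,\dots,\mathsf E_{23}$, each with its first attribute as key, and a ternary relation $\mathsf F$ without a key. Greedily colour the edges of $K$ with 23 colours so that edges sharing a vertex have different colours. The query $q_K$ consists of

- $\mathsf E_a(x,y)$ and $\mathsf E_a(y,x)$ for every edge $\{x,y\}$ of colour $a$;
- $\mathsf F(x,y,z)$ for every triangle $\{x,y,z\}$, in all orders.

Define $\tilde q_K$ in the same way from $\tilde K$ and the lifted colouring. Both instances are models.

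The query $q_K$ is a core. Indeed, some power of any endomorphism is idempotent and so fixes a vertex. By the keys and connectedness, this power is the identity.

**Example 1.** Let $K$ be the boundary of a tetrahedron. Then $q_K$ is cyclic, since no atom covers its four pairwise adjacent elements. By the next lemma it is nevertheless semantically acyclic. For the boundary of a triangle, $q_K$ is not.

Theorem 1 follows from Lemma 3 and the following equivalence.

**Lemma 4.** *$q_K$ is semantically acyclic iff $K$ is simply connected.*

*Proof.* ($\Leftarrow$) We define an unfolding $q^u$ whose elements include the walks from $v_0$. For each such walk $w$, with last vertex $x$, it contains

- $\mathsf E_a(w,wy)$ and $\mathsf E_a(wy,w)$ for every edge $\{x,y\}$ of colour $a$;
- for every triangle $\{x,y,z\}$, a copy of $q_K|\{x,y,z\}$ with $x$ replaced by $w$ and with $y,z$ replaced by fresh elements $y^*,z^*$.

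Clearly $q^u\to q_K$. Let $p_m$ consist of the walks of length at most $m$ with their attached triangles. The bags $\{w\}$, $\{w,wy\}$, and $\{w,y^*,z^*\}$ show that $p_m$ is acyclic.

Let $f$ be a homomorphism from $q^u$ to a model $I$. The keys give conditions (a) and (b) of Lemma 2. For a triangle attached to $w$, they give $f(y^*)=f(wy)$ and $f(wz)=f(z^*)=f(wyz)$. This is (c) for the pairs $(xyz,xz)$. We may therefore put $g(x)=f(w)$ for any walk $w$ ending in $x$. The first kind of atom shows that $g$ preserves the $\mathsf E_a$, and the attached triangles show that it preserves $\mathsf F$. So $q_K\to I$, and Lemma 1 applies.

($\Rightarrow$) Let $p\equiv_\Sigma q_K$ have a tree decomposition $(T,B)$ in which every bag is covered by one atom. By $(\dagger)$ there is $h:p\to q_K$. Each $h(B_t)$ is a face of $K$ or empty.

Root $T$ and lift these faces from the root downwards. For a child $t$ of $s$, choose the lift of $h(B_t)$ that agrees with the lift of $h(B_s)$ on the common face $h(B_s\cap B_t)$. If that set is empty, choose any lift. The lifts combine into a homomorphism $p\to\tilde q_K$.

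By $(\dagger)$ there is $g:q_K\to\tilde q_K$. As $q_K$ is a core, $\pi g$ is an automorphism, and $g(\pi g)^{-1}$ is a section of $\pi$ on the underlying graphs. Hence $K$ is simply connected. ∎

## 5 Semantic Width under Composite Keys

We now prove Theorem 2. The queries $q_K$ do not suffice, because a query of width two can spell out any cycle, contractible or not. We therefore make the moves along $K$ depend on parameters. Keeping all parameters in a bag will leave no room to trace a long cycle, while the cycles that bound discs will need no parameters.

Fix $k\ge2$. Let $n=k-1$ in the case of treewidth, and $n=3k-3$ in the case of generalized hypertree width. Let $C=\{c_1,\dots,c_n\}$ be a set of *parameters*.

The graph $H$ has the faces of $K$ among its vertices. For all faces $\sigma\subset\tau$ with $|\tau|=|\sigma|+1$, it contains a path
$$\sigma=x_0,x_1,\dots,x_n=\tau$$
with fresh inner vertices. We call $(x_{i-1},x_i)$ a *step of type $i$*, leading *up* from $x_{i-1}$ and *down* from $x_i$. For an inner vertex $x$ put $\mathrm{lo}(x)=\sigma$ and $\mathrm{hi}(x)=\tau$. For a face put $\mathrm{lo}(\sigma)=\mathrm{hi}(\sigma)=\sigma$. As $H$ has degree at most 13, we can properly colour its edges with 25 colours.

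The query $q$ consists of

- $\mathsf D_a(y,x)$ and $\mathsf U_a(c_i,x,y)$ for every step $(x,y)$ of type $i$ and colour $a$;
- $\mathsf N(c_i,c_j)$ for $i<j$, and $\mathsf N(c_i,v_0)$ for all $i$;
- $\mathsf P(c_i,c_j,c_l)$ for $i<j<l$.

The key of $\mathsf D_a$ is its first attribute, and the key of $\mathsf U_a$ consists of its first two. The relations $\mathsf N$ and $\mathsf P$ are unconstrained. Neither the schema nor the keys depend on $k$ or $K$. The *key elements* of an atom are those in key positions. For $\mathsf N$ and $\mathsf P$, all elements count as key elements.

Define $\tilde H$ and $\tilde q$ in the same way from $\tilde K$. Use the same parameters, the lifted colouring, and atoms $\mathsf N(c_i,\tilde v)$ for all lifts $\tilde v$ of $v_0$. Then $\tilde H$ is a connected covering of $H$, both $q$ and $\tilde q$ are models, and $\pi$ extends to a homomorphism $\tilde q\to q$ fixing $C$.

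Parameters occur only as key elements and $H$ is connected, so
$$\mathrm{cl}(S)\cap C=S\cap C\qquad\text{and}\qquad\mathrm{cl}(C\cup\{v_0\})=\mathrm{dom}(q).\tag{1}$$
An endomorphism of $q$ fixes $C\cup\{v_0\}$ pointwise, because $\mathsf N$ is a strict linear order on this set. Its fixed points form a closed set. So the identity is the only endomorphism of $q$.

**Lemma 5.** *If $K$ is simply connected, then $q$ is equivalent to a CQ of width at most $k$.*

*Proof.* For a triangle $\tau$ and a vertex $v$ of $\tau$, there are exactly two descending paths $\delta,\delta'$ from $\tau$ to $v$ in $H$. Call the cycle they form a *diamond*. Filling all diamonds gives a space homeomorphic to $K$, with each triangle divided into three quadrilaterals.

The unfolding $q^u$ has $C$ and the walks in $H$ from $v_0$ among its elements. It contains the $\mathsf N$- and $\mathsf P$-atoms of $q$, with $v_0$ read as the trivial walk. For every walk $w$ with last vertex $x$, it also contains

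- for every neighbour $y$ of $x$, the two atoms of the step between $x$ and $y$, with $x,y$ replaced by $w,wy$;
- if $x$ is a triangle, a copy of the $\mathsf D$-atoms of each diamond at $x$, with $x$ replaced by $w$ and all other elements fresh.

Again $q^u\to q$. Define $p_m$ as before. To decompose it, take a bag $C\cup\{w\}$ for each walk, and join it to $C\cup\{wy\}$ through the bag $C\cup\{w,wy\}$. For a diamond copy $w=z_0,z_1,\dots,z_l=w$, attach the path of bags $\{w,z_{j-1},z_j\}$ to $C\cup\{w\}$.

If $n=k-1$, all bags have at most $k+1$ elements. If $n=3k-3$, the bags containing $C$ are covered by $k-1$ $\mathsf P$-atoms and one $\mathsf D$-atom, and the others by two $\mathsf D$-atoms. So $p_m$ has width at most $k$.

Let $f$ be a homomorphism from $q^u$ to a model $I$. Consider a step of type $i$ and colour $a$. In any copy of it between two walks, the images of the two ends determine each other, by the keys of $\mathsf D_a$ and $\mathsf U_a$ and because $f(c_i)$ is fixed. This gives (a) and (b) of Lemma 2. The bottom of a diamond attached to $w$ is mapped to both $f(w\delta)$ and $f(w\delta')$, which gives (c). So $f$ induces a homomorphism $q\to I$, and Lemma 1 applies. ∎

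For the converse we lift small parts of $q$ to $\tilde q$. Let $Z(\tau)$ be the set of vertices $x$ of $H$ with $\mathrm{lo}(x)\subseteq\tau$. Note that $Z(\tau)\cap Z(\tau')=Z(\tau\cap\tau')$.

Take at most two faces $\tau,\tau'$, with lifts $\tilde\tau,\tilde\tau'$ that contain the same lift of $\tau\cap\tau'$ if this set is nonempty. They determine a *chart* $\lambda$ with domain $C\cup Z(\tau)\cup Z(\tau')$. The chart fixes $C$, maps $x\in Z(\tau)$ to its unique preimage $\tilde x$ with $\mathrm{lo}(\tilde x)\subseteq\tilde\tau$, and treats $Z(\tau')$ likewise. Every step $(x,y)$ satisfies $\mathrm{lo}(x)\subseteq\mathrm{lo}(y)$. Hence $\lambda$ is a homomorphism from $q|\mathrm{dom}(\lambda)$ to $\tilde q$, and $\pi\lambda=\mathrm{id}$.

**Lemma 6.** *Let $S\subseteq\mathrm{dom}(q)$ omit some parameter, and let $X=\mathrm{cl}(S)$. Let $\lambda$ be a chart whose faces include $\mathrm{hi}(x)$ for all $x\in S\setminus C$. Then $X\subseteq\mathrm{dom}(\lambda)$, the set $\lambda(X)$ is closed in $\tilde q$, and $\lambda$ is an isomorphism from $q|X$ to $\tilde q|\lambda(X)$.*

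*Proof.* Let $c_i\notin S$. For a face $\tau$ of the chart, let $Y(\tau)\subseteq Z(\tau)$ consist of

- the faces contained in $\tau$ and the vertices on the paths between them;
- the vertices $x_0,\dots,x_{i-1}$ of every path $x_0,\dots,x_n$ with $x_0\subseteq\tau$.

This set contains every $x$ with $\mathrm{hi}(x)=\tau$. It can be left only by going up a step of type $i$. So the union of $C\setminus\{c_i\}$ with the sets $Y(\tau)$ is closed and contains $S$. This proves the first claim.

Let $\beta$ be an atom of $\tilde q$ with its key elements in $\lambda(X)$. As $X$ is closed, $\pi(\beta)\in q|X$. The atom $\lambda\pi(\beta)$ of $\tilde q$ agrees with $\beta$ on the relation and the key elements, so it equals $\beta$. This proves the other two claims. ∎

**Lemma 7.** *If $q$ is equivalent to a CQ $p$ of width at most $k$, then $K$ is simply connected.*

*Proof.* Take a witnessing decomposition $(T,B)$ of $p$ and a homomorphism $h:p\to q$. Put $S_t=h(B_t)$, and call $t$ *full* if $C\subseteq S_t$.

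*Step 1: a full node has $|S_t\setminus C|\le2$.* For treewidth this follows from $|S_t|\le k+1$. Otherwise $S_t$ is covered by at most $k$ atoms of $q$. An atom containing a vertex of $H$ contains at most two such vertices and at most one parameter. If two covering atoms were of this kind, at most $3(k-2)+2<n$ parameters would be covered.

*Step 2: charts.* For each full $t$ we choose a chart $\lambda_t$ with faces $\mathrm{hi}(x)$, $x\in S_t\setminus C$, such that the charts of adjacent full nodes $s,t$ agree on $S_s\cap S_t$. Root each connected component of the set of full nodes, and choose any such chart at its root. Let $t$ be a child of $s$. If $S_t\subseteq S_s$, restrict $\lambda_s$. Otherwise at most one $x\in S_t\setminus C$ lies in $S_s$. Keep the lift of $\mathrm{hi}(x)$ if this $x$ exists, and choose the remaining lifts compatibly. This is possible because any lift of $\tau\cap\tau'$ extends to a lift of $\tau'$.

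*Step 3: a model.* Take disjoint *pieces*: a copy of $\tilde q$ for each component of full nodes, and a copy of $q|\mathrm{cl}(S_t)$, with domain $\mathrm{cl}(S_t)$, for each other node $t$. They are indexed by the tree obtained from $T$ by contracting the components.

Let $st$ be an edge of $T$ whose ends are not both full. Then $S_s\cap S_t$ omits a parameter. The instance $q|\mathrm{cl}(S_s\cap S_t)$ embeds into the pieces of both $s$ and $t$, by the chart at a full end and by inclusion otherwise. By Lemma 6, each embedding is an isomorphism onto the restriction of the piece to a closed set. Identify the two images, for all such edges, and call the result $M$.

No two elements of one piece are identified, and the pieces containing a given element form a subtree. Moreover:

> (∗) If the key elements of an atom of $M$ lie in a piece $J$, then the atom belongs to $J$.

To see this, walk from a piece containing the atom to $J$. Each overlap on the way contains the key elements. Being closed, it contains all elements of the atom, and so the atom also belongs to the next piece. Since the pieces are models, (∗) shows that $M$ is a model.

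*Step 4: a section.* Map $z\in B_t$ into the piece of $t$, to $\lambda_t(h(z))$ if $t$ is full and to $h(z)$ otherwise. By Steps 2 and 3, this is a well-defined homomorphism $p\to M$. So $(\dagger)$ gives $g:q\to M$.

Any two elements of $g(C\cup\{v_0\})$ share an $\mathsf N$-atom and hence a piece. By the Helly property of subtrees, they all lie in one piece $J$. By (∗), the set of elements that $g$ maps into $J$ is closed in $q$, so by (1) it is all of $\mathrm{dom}(q)$. By (∗) again, $g$ is a homomorphism into $J$.

Composing $g$ with the natural map $J\to q$ gives an endomorphism of $q$, which is the identity. Thus $J$ contains copies of all parameters, and by (1) it is a copy of $\tilde q$. So $g$ yields a section of $\tilde H\to H$, and $K$ is simply connected. ∎

Lemmas 3, 5, and 7 prove Theorem 2.

## 6 Unary Dependencies and Approximation

We prove Theorems 3 and 4 from one characterization. After chasing, we may assume that $q$ is a model. Fix $\mathrm w\in\{\mathrm{tw},\mathrm{ghw}\}$. For treewidth, a *$k$-set* is a set of at most $k+1$ elements of $q$. For generalized hypertree width, it is the set of elements of at most $k$ atoms of $q$.

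**Definition 1.** A *closure decomposition* of $q$ of width $k$ is a tree decomposition $(T,V)$ of $q$ together with a $k$-set $S_t$ for each node $t$, such that

1. every atom of $q$ lies in $S_t\cap V_t$ for some $t$;
2. $V_s\cap V_t\subseteq\mathrm{cl}(S_s\cap S_t)$ for adjacent $s,t$.

It is *small* if $T$ has at most $2|q|(N+1)$ nodes, where $|q|$ is the number of atoms and $N$ the number of $k$-sets.

The conditions imply $V_t\subseteq\mathrm{cl}(S_t)$. An element of $V_t$ either lies in an adjacent bag, or lies in no other bag and then belongs to $S_t$ by Condition 1.

**Theorem 5.** *Let the CQ $q$ be a model of a set $\Sigma$ of FDs, and let $k\ge1$. Consider the following statements.*

1. *$\mathrm w_\Sigma(q)\le k$.*
2. *Some retract of $q$ has a closure decomposition of width $k$.*
3. *Some retract of $q$ has a small closure decomposition of width $k$.*

*Then $1\Rightarrow2\Rightarrow3$. From a decomposition as in Point 3, one can construct in exponential time a CQ $p\equiv_\Sigma q$ such that*

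- *if $\mathrm w=\mathrm{ghw}$, then $\mathrm{ghw}(p)\le k+1$;*
- *if $\Sigma$ is unary and $k\ge2$, then $\mathrm w(p)\le k$, and $p$ has polynomial size for fixed $k$.*

*In particular, the three statements are equivalent for unary $\Sigma$ and $k\ge2$.*

*Proof.* "$1\Rightarrow2$". Passing to a retract, assume that $q$ is a core. Let $p\equiv_\Sigma q$ have a decomposition $(T,B)$ of width at most $k$. Take $h:p\to q$ and $k$-sets $S_t\supseteq h(B_t)$.

Put $(x,s)\sim(x,t)$ if $x\in\mathrm{cl}(S_u\cap S_v)$ for every edge $uv$ on the path from $s$ to $t$. This is an equivalence relation on $\mathrm{dom}(q)\times T$, whose classes we write as $[x,t]$. Let
$$M=\{R([x_1,t],\dots,[x_r,t])\mid t\in T,\ R(x_1,\dots,x_r)\in q|S_t\}.$$

We claim that $M$ is a model. Consider an FD $R:X\to j$, and suppose that the atoms arising from $R(\bar x)$ at $s$ and from $R(\bar y)$ at $t$ agree on $X$. Then $x_i=y_i$ for $i\in X$, so $x_j=y_j$ as $q$ is a model. Every set $\mathrm{cl}(S_u\cap S_v)$ on the path from $s$ to $t$ contains these $x_i$, and hence contains $x_j$. Thus $[x_j,s]=[y_j,t]$.

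Sending $z\in B_t$ to $[h(z),t]$ is a homomorphism $p\to M$. So there is $g:q\to M$. Its composition with the projection $[x,t]\mapsto x$ is an automorphism of $q$. After precomposing $g$ with the inverse, we may assume it is the identity. Put
$$V_t=\{x\mid g(x)=[x,t]\}.$$
Connectedness and Condition 2 follow from the definition of $\sim$. Condition 1 holds because $g$ maps each atom of $q$ to an atom of $M$.

"$2\Rightarrow3$". Write $q$ for the retract. For each atom, mark one node as in Condition 1. Shrink the bags so that each $x$ occurs exactly in the least subtree containing the marks of the atoms with $x$. Delete all nodes outside the subtree spanned by the marks.

Call a node *principal* if it is marked or has degree at least three. There are fewer than $2|q|$ principal nodes. The other nodes form fewer than $2|q|$ paths. On the path between principal nodes $s$ and $t$, all bags equal $V_s\cap V_t$. If two nodes of such a path have the same $k$-set, delete the nodes between them and identify the two. This preserves all conditions, and in the end each path has at most $N$ nodes.

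*Derivation trees.* Again write $q$ for the retract. A *derivation tree* for $x\in\mathrm{cl}(S)$ from $S$ is a leaf labelled $x$ if $x\in S$. Otherwise its root is labelled $x$ and carries an atom $R(\bar a)\in q$ and an FD $R:X\to j$ with $a_j=x\notin\{a_i\mid i\in X\}$. It has one subtree for each element of $\{a_i\mid i\in X\}$, which is a derivation tree for that element from $S$. Following the stages in which $\mathrm{cl}(S)$ is computed gives trees of depth at most $|\mathrm{dom}(q)|$. For unary $\Sigma$ they are paths.

Let $I$ be a model, $d$ such a tree, and $f:S\to\mathrm{dom}(I)$ a map. We define the *value* $d(f)$, which may be undefined. The value of a leaf $x$ is $f(x)$. The value of an inner node is the $j$-th entry of any $R$-atom of $I$ that has, at each position $i\in X$, the value of the subtree for $a_i$. It is unique because $I$ is a model.

The *query of $d$* has a variable for each node of $d$. For each inner node it contains an isomorphic copy of the atom carried by that node. In this copy, the labels of the node and its children are replaced by their variables, and all other elements are fresh. Suppose a homomorphism from this query to $I$ maps each leaf with label $y$ to $f(y)$. Then, by induction, $d(f)$ is defined and is the image of the root.

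*Construction of $p$.* First unfold $q$ along $T$. For each $t$, take a copy of $q|S_t$ on the set $B_t=\{\langle x,t\rangle\mid x\in S_t\}$. Identify $\langle x,s\rangle$ with $\langle x,t\rangle$ whenever $s,t$ are adjacent and $x\in S_s\cap S_t$. Then $(T,B)$ is a decomposition of width at most $k$ of the result.

For each $t$ and $x\in V_t$, fix a derivation tree $d_{t,x}$ for $x$ from $S_t$. For each edge $e=st$ and $x\in V_s\cap V_t$, fix a derivation tree $d_{e,x}$ for $x$ from $S_s\cap S_t$. For each such $e$ and $x$, add a *gadget* at each end $t$ of $e$. It consists of fresh copies of the queries of $d_{t,x}$ and $d_{e,x}$, with their roots identified and with each leaf labelled $y$ identified with $\langle y,t\rangle$.

The resulting CQ $p$ has at most exponential size. For unary $\Sigma$ and fixed $k$ it has polynomial size.

*Equivalence.* Every element of $p$ is a copy of an element of $q$, which gives $p\to q$. Let $f$ be a homomorphism from $p$ to a model $I$, extended arbitrarily to any $\langle x,t\rangle$ that occur in no atom. Put $f_t(y)=f(\langle y,t\rangle)$.

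For an edge $e=st$, the maps $f_s$ and $f_t$ agree on $S_s\cap S_t$. For $x\in V_s\cap V_t$, the two gadgets therefore ensure that the following values are defined and equal:
$$d_{s,x}(f_s)=d_{e,x}(f_s)=d_{e,x}(f_t)=d_{t,x}(f_t).$$
If $x$ lies in only one bag $V_t$, then $d_{t,x}$ is a leaf. By connectedness, $g(x)=d_{t,x}(f_t)$ is thus defined and independent of the node $t$ with $x\in V_t$. On $S_t\cap V_t$ we have $g=f_t$, so $g$ is a homomorphism $q\to I$ by Condition 1. By $(\dagger)$, $p\equiv_\Sigma q$.

*Width.* For each atom of a gadget at $t$, add a bag consisting of $B_t$ and the elements of that atom. Arrange these bags like the inner nodes of the two derivation trees. Make the root bags adjacent if both exist, and attach one of them to $t$. This gives a tree decomposition of $p$. If $\mathrm w=\mathrm{ghw}$, every bag is covered by $k+1$ atoms.

If $\Sigma$ is unary, we decompose the gadgets differently. A nonempty gadget at $t$ is a chain of atoms $\alpha_1,\dots,\alpha_l$, where $\alpha_i$ contains link variables $z_{i-1}$ and $z_i$. Here $z_0,z_l\in B_t$, the links $z_1,\dots,z_{l-1}$ are fresh and distinct, and every other variable occurs in just one atom.

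Take the path of bags $\{z_0,z_{i-1},z_i\}$ for $1\le i\le l$, and attach the last one to $t$. To the $i$-th bag attach a bag with the elements of $\alpha_i$. Bags of the first kind have at most three elements and are covered by $\alpha_1$ and $\alpha_i$. Bags of the second kind are covered by one atom, and in the case of treewidth they have at most $k+1$ elements by Condition 1. So $\mathrm w(p)\le k$ for $k\ge2$. ∎

**Proof of Theorem 3.** Chase $q$. Guess a subinstance, a homomorphism onto it, and a small closure decomposition of it. For fixed $k$, these objects have polynomial size and can be checked in polynomial time. Theorem 5 gives correctness and the size bound.

Hardness holds without constraints, by the usual colouring argument (cf. [6]). Let $m=k+1$ for treewidth and $m=2k$ otherwise. Let $q$ be the disjoint union of a loop-free graph $G$ and the clique on $m$ vertices. If $G$ is $m$-colourable, then $q$ is equivalent to the clique, which has width $k$. Conversely, an equivalent $p$ of width at most $k$ is loop-free and has bags of size at most $m$. So $p$ is $m$-colourable, and $G\to p$. ∎

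**Proof of Theorem 4.** Chase $q$, and find the least $k\le|q|$ for which Point 3 of Theorem 5 holds. Then $k\le\mathrm{ghw}_\Sigma(q)$, and Theorem 5 yields $p$.

Point 3 can be tested in exponential time as follows. Try all retracts, and all labelled trees with fewer than $2|q|$ nodes as the tree of principal nodes. For each of its edges $st$, search for a repetition-free sequence of $k$-sets from $S_s$ to $S_t$ in which consecutive sets $S,S'$ satisfy $V_s\cap V_t\subseteq\mathrm{cl}(S\cap S')$. This is reachability in a graph with at most $2^{|q|}$ vertices.

An algorithm with error zero would decide semantic acyclicity, contradicting Theorem 1. ∎

**Remark 2.** Theorems 3 and 4 extend to CQs $q(x_1,\dots,x_l)$ with answer variables, counted in the width like all other variables. Add atoms $A_i(x_i)$ with fresh unary relations $A_i$ to obtain a Boolean CQ $q^+$. This operation preserves equivalence and width. Conversely, let $p\equiv_\Sigma q^+$, and let $g$ map $q^+$ into the chase of $p$. Choose atoms $A_i(y_i)\in p$ such that the chase sends $y_i$ to $g(x_i)$. Delete all $A_i$-atoms and make $y_1,\dots,y_l$ the answer variables. The result is equivalent to $q$ and has no larger width.

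## 7 Discussion

The results locate the border of decidability in terms of the width, the arity, and the number of attributes in a key. A finer question is to classify the individual sets $\Sigma$ for which semantic acyclicity is decidable. We do not know the answer for a single ternary relation with a unary key. It also remains open whether the exponential size in Theorem 4 is necessary, and whether Theorem 3 extends to unary keys combined with foreign keys.

## A Proof for Section 3

**Proof of Lemma 3.** It is RE-complete to decide whether a finite presentation defines the trivial group ([2, 14]; see [13]). Given a presentation with $m\ge1$ generators and nonempty relators, we construct a finite complex of degree at most 12 whose fundamental group is the presented group.

Let $\Gamma$ be a ladder with $m$ squares and a base vertex $v$. It has degree at most three, and its fundamental group is free of rank $m$. Represent each relator by a closed walk $v=u_0,\dots,u_l=v$ in $\Gamma$ with $l\ge2$. Let $L$ be the sum of the lengths of these walks.

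Order the vertices of $\Gamma$. Triangulate $\Gamma\times[0,L]$ on the vertices $(u,t)$, $t$ an integer, using the diagonal from $(u,t)$ to $(u',t+1)$ for each edge $\{u,u'\}$ with $u<u'$. This complex is homotopy equivalent to $\Gamma$ and has degree at most $3+2+3=8$.

Give each relator its own block of levels $t,\dots,t+l-1$. In that block take the walk
$$(u_0,t),\ (u_1,t),\ (u_1,t+1),\ (u_2,t+1),\ \dots,\ (u_l,t+l-1),$$
and close it by descending along $\{v\}\times[t,t+l-1]$. The closed walk $w_0,\dots,w_{s-1}$ obtained in this way represents the relator up to conjugacy. It has length $s\ge4$ and visits each vertex at most twice.

Add fresh vertices $z_0,\dots,z_{s-1}$ and the triangles $\{w_i,w_{i+1},z_i\}$ and $\{w_{i+1},z_i,z_{i+1}\}$, with indices modulo $s$. Fill the polygon $z_0,\dots,z_{s-1}$ with a zigzag triangulation, which has degree at most four. Since $w_i\ne w_{i+1}$, all new faces are distinct, so this attaches a disc along the walk.

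By [11, Proposition 1.26], the resulting complex has the presented group as its fundamental group. Each old vertex gains at most four neighbours, and each new vertex has at most six. ∎
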